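# Strong Cosmic Censorship and gravitational perturbations of Reissner–Nordström–de Sitter spacetime in seven and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of a massless scalar field indicate that near-extremal Reissner–Nordström–de Sitter black holes violate Strong Cosmic Censorship in $d=4,5$ and $6$ dimensions. We consider perturbations of the Einstein–Maxwell fields themselves and prove that the quasinormal-mode test gives the opposite answer in every dimension $d\ge7$. Every subextremal black hole, whatever its charge and cosmological constant, has a gravitational mode with $-\mathrm{Im}\,\omega<\kappa_-/2$, where $\kappa_-$ is the surface gravity of the Cauchy horizon. The proof is analytic and uses no expansion in the parameters or in $1/d$.

## 1 Introduction

Strong Cosmic Censorship (SCC) asserts that generic perturbations make the Cauchy horizon of a black hole singular. In asymptotically flat spacetimes the blueshift at this horizon overwhelms the polynomial decay outside the black hole [1]. With a positive cosmological constant the decay is exponential, and the two effects compete. Their balance is measured by
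$$\beta=\frac{\inf(-\mathrm{Im}\,\omega)}{\kappa_-},\tag{1.1}$$
where $\omega$ runs over the nontrivial quasinormal modes (QNMs). Linear perturbations have finite energy at the Cauchy horizon if $\beta>1/2$, and $\beta<1/2$ is the standard criterion for Christodoulou's formulation of SCC to be respected [2–4].

For four-dimensional Reissner–Nordström–de Sitter (RNdS) black holes near extremality, $\beta>1/2$ was found numerically for a massless scalar [3]. The violation is stronger for coupled gravitational and electromagnetic perturbations [4]. Hintz later located rigorously the scalar modes of size $O(\kappa_-)$ [5]. For rotating black holes, slowly decaying photon sphere modes were found to protect SCC [6, 7].

Liu, Tang, Destounis, Wang, Papantonopoulos and Zhang [8] computed the scalar modes of RNdS in $d=4,5,6$ and found a violation in each case; see also [9]. They took the scalar as a proxy for gravity. In higher dimensions, however, gravity has an instability that the scalar lacks. It was found for $d\ge7$ in [10, 11], studied in a $1/d$ expansion in [12], and traced to the near-horizon geometry and extended to $d=6$ in [13]. It occupies only part of the near-extremal region, so it does not settle SCC for the stable black holes.

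Here we prove that $\beta<1/2$ for gravitational perturbations on the whole subextremal parameter space, in every $d\ge7$. To our knowledge this was not known, even numerically, in any of these dimensions.

## 2 Gravitational perturbations of higher-dimensional RNdS spacetime

Throughout, $d\ge7$ and
$$N=d-3,\qquad n=d-2,\qquad j=2/N\le\tfrac12,\qquad\rho=r^N.$$
The metric is
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad f=1-\frac{2M}{\rho}+\frac{Q^2}{\rho^2}-\lambda r^2,$$
with $M,Q>0$ and $\lambda=2\Lambda/(n(n+1))>0$. It is subextremal if $f$ has three simple positive zeros $r_-<r_+<r_c$.

Put $z=r^{-2}$ and $F=f/r^2$. Then
$$k:=\frac{dF}{dz}=1-\frac{(N+2)M}{\rho}+\frac{nQ^2}{\rho^2}=\Big(1-\frac{\rho_1}{\rho}\Big)\Big(1-\frac{\rho_s}{\rho}\Big),\qquad\frac r2\frac{df}{dr}=f-k,\tag{2.1}$$
where $\rho_-<\rho_1<\rho_+<\rho_s<\rho_c$ by Rolle's theorem. The surface gravities are $\kappa_h=|k(\rho_h)|/r_h$. In the exterior, $k\le k_c:=k(\rho_c)<1$. Also $\lambda r_c^2<1$, because $Q^2<2M\rho_1$.

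Write $\omega=-i\sigma$ and $\partial_*=d/dr_*=f\,d/dr$. We use two of the master equations of Kodama and Ishibashi [14]. Both have the form
$$w^{-1}\partial_*(w\,\partial_*\psi)=(\sigma^2+fW)\psi.\tag{2.2}$$

**Tensor type, $l\ge2$.** Here $w=r^n$ and $W=l(l+N)/r^2$. This is also the equation of the massless scalar.

**Scalar type, $l=2$.** Let $m=l(l+N)-n$, define $\delta>0$ by $Q^2=(n+1)^2M^2\delta(1+m\delta)$, and put $H_-=m+n(n+1)(1+m\delta)M/\rho$. With $S=\partial_*\log(r^{n/2-1}H_-)$, the potential of the master variable $\Phi_-$ satisfies [14]
$$V_{S-}+\partial_*S-S^2=\frac{l(l+N)f}{r^2H_-}\Big[m-(n+1)(n-2)(1+m\delta)\frac M\rho\Big].$$
Write $H_-=m(1+a/\rho)$. For $l=2$ the function $\psi=r^{n/2-1}H_-\Phi_-$ then obeys (2.2) with
$$w=\frac{r^n}{(\rho+a)^2},\qquad W=\frac{2(N+2)}{r^2}\,\frac{\rho-(N-1)a/n}{\rho+a},\tag{2.3}$$
and $a$ is the positive root of
$$\frac{N+3}{n}\,a^2=(\rho_1+\rho_s)a+\rho_1\rho_s.\tag{2.4}$$

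A QNM is a frequency with a nonzero solution that is smooth on both future horizons. That is, $e^{\sigma r_*}\psi$ is smooth at $r_+$ and $e^{-\sigma r_*}\psi$ is smooth at $r_c$. Stationary and growing modes with $l\ge2$ are included.

## 3 Three families of slowly decaying modes

As in [3, 8], three families matter. We need one sufficiently slow mode for each black hole, so we do not have to decide which family dominates.

The photon sphere lies at $\rho_s$, the only critical point of $F$ in the exterior. By (2.1) its Lyapunov exponent $\gamma$ is given by
$$\gamma^2=-\frac{\partial_*^2F}{2F}\Big|_{\rho_s}=N\Big(1-\frac{\rho_1}{\rho_s}\Big)F_s,\qquad F_s=F(\rho_s).\tag{3.1}$$

**Proposition 1 (photon sphere modes).** There are tensor QNMs with $-\mathrm{Im}\,\omega\to\gamma/2$ as $l\to\infty$.

This follows from the known barrier-top theorem [15, 16], which states the following. Let $V_0,V_1$ be real analytic on $\mathbb R$, with holomorphic extensions that decay in sectors about both ends. Let $V_0>0$ have a single critical point $x_0$, a nondegenerate maximum. Then $-h^2\partial^2+V_0+h^2V_1$ has a resonance at $V_0(x_0)-ih\sqrt{|V_0''(x_0)|/2}+o(h)$.

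We apply it to $r^{n/2}\psi$ with $V_0=F$, $h^{-2}=l(l+N)$ and energy $h^2\omega^2$. The hypotheses hold because, near each horizon, the potentials are convergent power series in $e^{-2\kappa_h|r_*|}$ without constant term.

The remaining black holes have $\kappa_-\le\gamma$. For them we prove that purely imaginary quadrupole modes exist.

**Proposition 2 (de Sitter mode).** If $4/r_c<\kappa_-\le\gamma$, there is a tensor QNM with $l=2$ and real $\sigma<2/r_c$.

**Proposition 3 (near-extremal mode).** If $\kappa_-\le\min(\gamma,4/r_c)$, then $Q>M$, and there is a scalar-type QNM with $l=2$ and real $\sigma<\kappa_-/2$.

Both proofs show that a Wronskian changes sign. Appendices A and B contain the common tools, Appendix C proves Proposition 2, and Appendices D and E prove Proposition 3. The Riccati comparison used there is related to the $S$-deformation method [14, 17], with the inequality reversed so that it produces a mode.

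The role of the dimension can be seen on the line $Q=M$, where the multi-black-hole solutions of [18] exist. There the scalar-type equation has the exact solution
$$-\frac{\partial_*\psi}{\psi}=\frac{2(\rho-M)}{r^n},\qquad\sigma=2\sqrt\lambda,$$
while $\kappa_->N\sqrt\lambda$. Hence $\sigma/\kappa_-<2/(d-3)$, and this bound is at most $1/2$ exactly when $d\ge7$. The solution is not a QNM, since it is ingoing at $r_c$, but it is the model for our comparison function.

## 4 Strong Cosmic Censorship in seven and more dimensions

**Theorem.** For every $d\ge7$ and every subextremal RNdS black hole, the linearised Einstein–Maxwell equations have a QNM with $l\ge2$ and $-\mathrm{Im}\,\omega<\kappa_-/2$. Thus $\beta<1/2$.

*Proof.* The three regions below cover the parameter space, and Propositions 1–3 apply to them in turn. ∎

| Parameter region | Mode | Damping rate |
|---|---|---|
| **I.** $\kappa_->\gamma$ | tensor, large $l$ | tends to $\gamma/2<\kappa_-/2$ |
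| **II.** $4/r_c<\kappa_-\le\gamma$ | tensor, $l=2$ | less than $2/r_c<\kappa_-/2$ |
| **III.** $\kappa_-\le\min(\gamma,4/r_c)$ | scalar type, $l=2$ | less than $\kappa_-/2$ |

Tensor modes are also modes of the massless scalar. We therefore obtain a constraint on the problem studied in [8].

**Corollary.** For $d\ge7$, a massless scalar field has $\beta<1/2$ outside region III. In particular it has $\beta<1/2$ whenever $Q\le M$.

Any violation by the scalar is thus confined to region III, where the gravitational quadrupole has $\beta<1/2$.

## 5 Conclusions and Discussions

The violation found in [8] does not extend to the Einstein–Maxwell theory in $d\ge7$. The scalar field reproduces only the tensor sector, and so it misses the mode that we use closest to extremality.

The theorem concerns the linear criterion (1.1), as do the results of [3, 8]. To deduce generic blow-up at the Cauchy horizon one also needs an interior scattering coefficient to be nonzero at the mode [4]. We have not proved this, nor any nonlinear statement. The ratio $2/(d-3)$ suggests that $d=7$ is the lowest dimension in which the theorem holds, but we have not proved a gravitational violation in $d=5$ or $6$.

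In the appendices, auxiliary symbols are local and decimal bounds are rounded in the safe direction.

## A Two lemmas on the radial equation

Let $\sigma<\kappa_+$ be real. Let $\psi_+\sim e^{-\sigma r_*}$ at $r_+$ and $\psi_c\sim e^{\sigma r_*}$ at $r_c$ be the Frobenius solutions of (2.2), and put
$$E(\sigma)=\frac{w\,(\psi_c\,\partial_*\psi_+-\psi_+\,\partial_*\psi_c)}{\Gamma(1-\sigma/\kappa_c)}.$$
The Gamma function removes the poles of $\psi_c$, so $E$ is continuous. Its zeros are QNMs. This includes the case where $\psi_c/\Gamma$ vanishes identically, since then every solution meets the boundary condition at $r_c$.

The Schrödinger potential for $\sqrt w\,\psi$ is bounded, so $\psi_+$, $\psi_c$ and $E$ are positive for large negative $\sigma$. Hence **if $E(\sigma)\le0$, there is a real QNM $\sigma'\le\sigma$.**

**Lemma 1.** Suppose that $\sigma<\kappa_+$ and that $\psi_+(\sigma)$ vanishes somewhere in $(r_+,r_0)$, where $r_0<r_c$. There is a real QNM $\sigma'\le\sigma$ in each of these cases:

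(a) $\sigma\le\kappa_c$.

(b) $\kappa_c<\sigma<2\kappa_c$, $W>0$ on $[r_0,r_c)$, and $\psi_c(\sigma')$ has a zero in $[r_0,r_c)$ for all $\sigma'\in(\kappa_c,\sigma)$.

*Proof.* Zeros of $\psi_+$ are simple, move continuously, and cannot enter through $r_+$. So there is a first value $\sigma_1<\sigma$ at which $\psi_+$ has a zero in $(r_+,r_0]$. That zero is $r_0$, and $\partial_*\psi_+(r_0)<0$.

Suppose $\sigma_1\le\kappa_c$. If $\psi_c$ has a zero in $[r_0,r_c)$ for some value below $\sigma_1$, take the first such value. There $\psi_c(r_0)=0$, $\partial_*\psi_c(r_0)>0$ and $\psi_+(r_0)>0$, so $E<0$. Otherwise $(\psi_c/\Gamma)(r_0)\ge0$ at $\sigma_1$, and $E(\sigma_1)\le0$.

Suppose $\sigma_1>\kappa_c$. Since $W>0$, we have $\psi_+\le0$ on $[r_0,r_c)$. At the last zero of $\psi_c$ the numerator of $E$ is therefore nonnegative, while $\Gamma<0$. So $E(\sigma_1)\le0$. ∎

**Lemma 2.** Let $\phi$ be a smooth solution of $P\phi''=A\phi'+B\phi$ on $0\le s\le s_0$, with smooth coefficients and $\phi(0)>0$. Suppose that $P(0)=0$, that $P>0$ elsewhere, and that
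$$0<A(0)<P'(0),\qquad s_0=A(0)/B(0),\qquad A\ge(s_0-s)B.$$
Then $\phi$ has a zero in $(0,s_0]$.

*Proof.* Put $R=\phi+(s_0-s)\phi'$. The equation gives $R(0)=0$ and
$$PR'=AR-[A-(s_0-s)B]\phi.$$
If $\phi>0$ throughout, then $R\exp(-\int A/P)$ is nonincreasing. It tends to $0$ at $s=0$, because $A(0)<P'(0)$. Hence $\phi(s_0)=R(s_0)\le0$, a contradiction. ∎

## B Black holes with $\kappa_-\le\gamma$

Assume $\kappa_-\le\gamma$ and set $r_+=1$. Define
$$u=1-\rho_1,\quad v=\rho_s-1,\quad U=\frac{u}{1-u},\quad\theta=\frac{u+v}{4(1-u)},\quad\tau=\frac{U(1+v)}{v}.$$
Then $\rho_s=(1+4\theta)\rho_1$, $\kappa_+=uv$ and $(1+\tau)\kappa_+=4\theta u$.

**Lemma 3.** We have $\tau<1$, $u<1/4$ and
$$\kappa_->4\theta u\,(1+0.55u).\tag{B.1}$$

*Proof.* By (3.1),
$$\gamma^2\le\frac{2(u+v)}{1+v}\int_0^v\frac{(x+u)(v-x)}{(1+x)^3}\,dx\le\frac{v^2(u+v)}{(1+v)^2}\Big(u+\frac{v}{v+3}\Big).\tag{B.2}$$
The last step uses $\log(1+v)\ge3v(2+v)/(v^2+6v+6)$.

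In the variable $\zeta=1/\rho$, the function $k$ is quadratic and $dF=jk\zeta^{j-1}d\zeta$. The measure $|dF|$ gives equal mass to $[1,\zeta_1]$ and $[\zeta_1,\zeta_-]$, where $\zeta_1=1+U$. Denote its averages on these intervals by $\langle\cdot\rangle_+$ and $\langle\cdot\rangle_-$, and the integrals $\int|k|\,d\zeta$ by $I_+$ and $I_-$. Then
$$I_-/I_+=\langle\zeta^{1-j}\rangle_-/\langle\zeta^{1-j}\rangle_+>1.$$
Thus $\zeta_->\hat\zeta$, where $\hat\zeta>\zeta_1$ is defined by $\int_1^{\hat\zeta}k\,d\zeta=0$. Writing $\hat\zeta=1+U\eta/\tau$, we find
$$\eta^2+\tfrac32(1-\tau)\eta=3\tau,\qquad\eta\le2\tau,\qquad\frac{k(\hat\zeta)}{\kappa_+}=2-\frac{(1-\tau)\eta}{2\tau}.$$

If $\tau\ge1$, this gives $\kappa_->2\kappa_+$. But then $u+v\le2u(1+v)$, and (B.2) gives $\gamma<2\kappa_+$. So $\tau<1$. It follows that $k(\hat\zeta)\ge(1+\tau)\kappa_+=4\theta u$ and $\eta\ge\sqrt3\,\tau$.

The ratio $k^2/\int_{\zeta_1}^\zeta k$ increases for $\zeta>\zeta_1$. Therefore
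$$\kappa_-^2=k(\zeta_-)^2\zeta_-^j\ge k(\hat\zeta)^2\,\frac{I_-}{I_+}\,\zeta_-^j\ge(4\theta u)^2\frac{\langle\zeta\rangle_-}{\langle\zeta\rangle_+}.$$
On the first interval, with $\zeta=1+Us$, the density is $(1-s)(1+\tau s)$ times a decreasing function. So $\langle\zeta\rangle_+\le1+3U/8$. On the second, the density is $\zeta-\zeta_1$ times an increasing function. So $\langle\zeta\rangle_-\ge\zeta_1+\frac23(\hat\zeta-\zeta_1)\ge1+1.48U$. The quotient is at least $(1+0.48u)/(1-0.625u)>(1+0.55u)^2$, which proves (B.1).

Finally, (B.1) and (B.2) give
$$\tau^2(1+1.1u)(u+v)<u+\frac v{v+3}.$$
After division by $u$, the left side increases with $u$ and the right side decreases. At $u=1/4$ the inequality would imply
$$0.1416(v+3)+\frac3{v+3}+\frac{0.212}{v}<1.357.$$
This is false: the first two terms sum to more than $1.303$ always, and to more than $1.38$ when $v\ge7/2$. ∎

We next write the metric function in a convenient form. Put
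$$x=\rho-1,\quad y=\rho-\rho_1=x+u,\quad D=\rho^2f,\quad D_*=y^2-u^2\rho^{2+j},\quad\Theta=\frac{v}{N-nu}.$$
Let $G=2\int_0^1(1-s)(1+sx)^jds$ and $\lambda_0=N^2/(n(N+2))\ge8/15$. Taylor's formula reads $\rho^{2+j}=1+(2+j)x+x^2G/\lambda_0$.

At fixed $u$, the parameters $M$, $Q^2$ and $\lambda=1-2M+Q^2$ are affine in $v$. Interpolating between $v=0$ and $v=N-nu$, where $M=Q=1-u$, gives
$$D=\Theta D_*-(1-\Theta)x^2\big[(1+u/N)G-1\big],\qquad\lambda=\Theta u^2+(1-\Theta)(1+u/N)\lambda_0.\tag{B.3}$$
The conditions $Q>M$, $\Theta<1$ and $4\theta<N$ are each equivalent to $\rho_s<n\rho_1$.

**Lemma 4.** If $\kappa_->4/r_c$, then $2/r_c<\kappa_+$. If $\kappa_-\le4/r_c$, then $Q>M$.

*Proof.* Suppose the first claim fails, so that $2\kappa_+<\kappa_-\le\gamma$. Then (B.2) gives $4u^2(1+v)^2<(u+v)(u+v/(v+3))$. At $u=1/5$ this reads $4v^3-10v^2+7v+9<0$, which is false. By monotonicity $u<1/5$.

If $v\ge5/3$, then $\tau\le2/5$. Since $k\zeta^{j-1}/(\zeta-\zeta_1)$ increases, $\zeta_-\le1+2U$. So $\kappa_-\le(1+2\tau)(1+2U)^{1/4}\kappa_+<2\kappa_+$, a contradiction. If $v\le5/3$, then $\Theta\le5/9$ and $\lambda>0.23$. So $\gamma^2>16\lambda>3$, whereas (B.2) gives $\gamma<v$.

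For the second claim, suppose $Q\le M$. Then $\theta\ge1$, and $D\ge\Theta D_*$ for $x>0$. At $r=1/(u(1+0.55u))$ we have $1-ur>r^{-4}>\rho_1/\rho$, so $D_*>0$. Hence $r_c>r>4/\kappa_-$ by (B.1), a contradiction. ∎

## C Existence of the de Sitter mode

Here we set $r_c=1$ and $\sigma=2$. By Lemma 4, $\sigma<\kappa_+$. We show that $E(2)<0$ for the tensor quadrupole.

Let $q=\rho_1/\rho_s$. From $\gamma>4$ and $NF_s<N(\rho_s^{-j}-1)\le4(\rho_s^{-1/2}-1)$ we obtain $\rho_s<(1-q)^2/(5-q)^2$. Hence
$$\varepsilon:=1-k_c\le(1+q)\rho_s\le1/25.$$
In particular $2<\sigma/\kappa_c<3$, so $\Gamma(1-\sigma/\kappa_c)>0$. Put $J=z-1-F$. It is positive in the exterior, since $dJ/dz=1-k>0$.

**The solution $\psi_+$.** Write $r^{n/2}\psi_+=e^{-\sigma r_*}\phi$. Then $(f\phi_r)_r-2\sigma\phi_r=V\phi$, where
$$r^2V=2(N+2)+n(f-k)+n(n-2)f/4>0.$$
At $r_+$ we have $\phi_r=V\phi/(2\kappa_+-2\sigma)>0$. At a first zero of $\phi_r$ we would have $\phi_{rr}>0$, which is impossible. So $\psi_+>0$.

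The function $Z=\partial_*\psi_+/\psi_+-2/r$ is negative near $r_+$. Wherever $Z=0$, equation (2.2) gives $\partial_*Z=-4J<0$. Hence $Z<0$ everywhere. It remains to find a point where $\psi_c>0$ and $\partial_*\psi_c/\psi_c=2/r$.

**The solution $\psi_c$.** Write $\psi_c=g\varphi$ with $\partial_*g=2g/r$ and $g>0$, so that $\varphi$ is smooth and positive at $r_c$. With primes denoting $d/dz$,
$$F\varphi''=C\varphi'-\frac Hz\varphi,\qquad C=2-k+\frac{NF}{2z},\qquad H=\frac JF.$$
Thus $\varphi'>0$ at $z=1$. Differentiate and eliminate $\varphi$. With $S=(\log(H/z))'$, the function $\phi=\varphi'$ solves $F\phi''=A\phi'+B\phi$, where
$$A=2(1-k)+F\Big(\frac N{2z}+S\Big),\qquad B=C'-\frac Hz-SC.$$

Let $0\le s=z-1\le2/(5N)$. From $J'=(\rho_1+\rho_s)z^{N/2}-\rho_1\rho_sz^N$ we get
$$J'\le\tfrac1{20},\qquad0\le J''\le\tfrac N2J',\qquad0\le J'''\le\tfrac{N^2}4J'.$$
So the average $\bar J=J/s$ is convex, with $\bar J\le1/20$ and $0\le\bar J'\le N\bar J/2$. At $s=0$ it satisfies $\bar J'\le N\bar J/4$. Since $H=\bar J/(1-\bar J)$, the function $H$ increases and
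$$H\le\tfrac1{19},\qquad S\ge-\frac1z,\qquad S'\ge-\frac{N^2}4,\qquad S|_{s=0}\le\frac{N}{4(1-\varepsilon)}-1.$$
Also $C\le5/4$, $0<C'\le N/2$ and $C''\le N^2/80$, the last because $(F/z)''<0$. Regarding $A$ and $B$ as functions of $s$, we conclude that
$$A\ge A(0)=2\varepsilon,\qquad B(0)\ge0.48N-0.271N>N/5,$$
$$B'\le\frac{N^2}{80}+\frac1{19}+\frac{5N^2}{16}+\frac N2<\frac{N^2}2.$$

Therefore $s_0=A(0)/B(0)\le2/(5N)$ and $B'\le B(0)/s_0$. It follows that $(s_0-s)B\le s_0B(0)\le A$. As $2\varepsilon<k_c$, Lemma 2 shows that $\varphi'$ vanishes. At its first zero $\varphi>0$, and there $E=w\psi_+\psi_cZ/\Gamma<0$. This proves Proposition 2. ∎

## D A comparison function for the scalar-type quadrupole

Assume $\kappa_-\le\min(\gamma,4/r_c)$ and use the notation of Appendix B, with primes denoting $d/d\rho$. By Lemma 4, $Q>M$. Equations (2.4) and (B.3) then give, in the exterior,
$$\rho_s\le a\le\rho_s+2\rho_1,\qquad\Theta\le2j\theta<1,\qquad0<D\le\Theta D_*\le2j\theta y^2.\tag{D.1}$$

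Under the substitution $-\partial_*\psi/\psi=2Y/r^n$, equations (2.2) and (2.3) become $K[Y]=m[Y]$, where
$$K[Y]=\frac jD\Big(Y^2-\frac{\sigma^2}4\rho^{2+j}\Big),\qquad m[Y]=Y'-1+j+\frac{2(\rho-a/n-Y)}{\rho+a}.$$
Let $Y_+$ correspond to $\psi_+$, and let $Y$ be smooth with $Y(1)=\sigma/2$. As long as $\psi_+>0$, the difference $\delta=Y_+-Y$ obeys
$$\delta'=K[Y]-m[Y]+\frac{2\delta}{\rho+a}+\frac{j(2Y+\delta)\delta}{D}.\tag{D.2}$$
Near $x=0$ we have $\delta=O(x)$, and the integrating factor behaves as $x^{-\sigma/\kappa_+}$. So if $\sigma<\kappa_+$ and $K\ge m$, then $\delta\ge0$. Moreover $\delta>0$ beyond any point where $K>m$.

**Lemma 5.** Put $\theta_0=\min(\theta,1)$ and $\chi=\theta_0/(1+\theta_0)$, and take
$$\sigma=\sigma_0:=2\theta_0u,\qquad Y=Y_0:=\theta_0u+2\chi x.$$
If $\theta<1$, then $K\ge m$ and $K\ge\chi$ in the exterior. If $\theta\ge1$, then, with $\epsilon=1-4\theta/N>0$,
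$$K-m\ge\frac{\epsilon}{2\theta}\,\frac{y+2\rho_1}{y+(2+4\theta)\rho_1}.\tag{D.3}$$

*Proof.* For $\theta\ge1$ we have $Y_0=y$. So $K=jD_*/D\ge1/(2\theta)=j+\epsilon/(2\theta)$ and $m=j+2(\rho_1-a/n)/(\rho+a)$. The bound $a\ge\rho_s$ gives $\rho_1-a/n\le\epsilon\rho_1$, and (D.3) follows.

Now let $\theta<1$. Define
$$X=\frac{x}{x+7(1+\theta)/3},\qquad\mu=\tfrac32-2\chi,\qquad\eta=\frac{(1+\chi)U}{4},$$
$$m_1=\chi(1-X)+\mu X,\qquad\bar m=m_1+(1-\theta)\eta(1-X).$$
The function $\bar m$ increases with $X$ and is at least $\chi$. We show that $m\le\bar m\le K$.

*Step 1: $m\le\bar m$.* At $b=1.8+3.2\theta$,
$$1.4b^2-(2+4\theta)b-(1+4\theta)=-0.064(1-\theta)(1+24\theta)\le0.$$
Since $(N+3)/n\le1.4$, equation (2.4) gives $a\ge b\rho_1$. In particular $1+a\ge7(1+\theta)/3$.

The function $m$ is affine in $x/(x+1+a)$, which is at most $X$. Its value at $x=\infty$ is $1+j-2\chi\le\mu$. So it suffices to check $x=0$, where
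$$m=2\chi-1+\frac2{Nn}+\frac{2(1+1/n-\theta u)}{1+a}\le2\chi-\frac12+\frac{2(1-\theta)(0.64+U)}{2.8+3.2\theta+U}.$$
The right side is at most $\chi+(1-\theta)\eta$ precisely when
$$0.48+1.28\theta+(-3.2+0.8\theta+6.4\theta^2)U+(1+2\theta)U^2\ge0.$$
This expression increases with $\theta$, and $\tau<1$ means $\theta>U/(2(1-U))$. At that value of $\theta$, its product with $(1-U)^2$ is
$$0.48-3.52U+7.64U^2-3U^3\ge0.48-3.52U+6.64U^2>0,$$
where we used $U<1/3$.

*Step 2: a bound on $D$.* The inequality $(1+s)^j-1\ge js/(1+(1-j)s/2)$ and Jensen's inequality give
$$\frac{G-1}{2j}\ge\frac{x}{6+\frac32(1-j)x}=\frac{\hat G}{1+(1-2j)x/(x+8)},\qquad\hat G:=\frac{4x}{3(x+8)}.$$
Also $1-\Theta\ge1-2j\theta$, and $\Theta/(2j)\le v/(4-5u)=\theta-(1-\theta)u/(4-5u)$. So at exterior points with $x/(x+8)\le\theta/(1-\theta)$, equation (B.3) gives
$$\frac D{2j}\le\Big[\theta-\frac{(1-\theta)u}{4-5u}\Big]D_*-(1-\theta)x^2\Big(\hat G+\frac u4\Big).\tag{D.4}$$
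Here $0<D_*\le\bar D:=x(x+2u(1-u))$. With $\bar D$ in place of $D_*$, the right side is at most
$$\theta\bar D-(1-\theta)x\big[u(x+u)/2+x\hat G\big].\tag{D.5}$$
This is negative when $x/(x+8)=\theta/(1-\theta)$. The exterior therefore ends before that point, and (D.4) holds throughout it.

*Step 3: $K\ge\bar m$.* Since $Y_0=\theta y+(1-\theta)\chi x$, we must show
$$\tfrac12\theta^2D_*+\theta(1-\theta)\chi xy+\tfrac12(1-\theta)^2\chi^2x^2\ge\bar m\,\frac D{2j}.$$
After inserting (D.4), this is affine in $D_*$ and true at $D_*=0$. So it suffices to put $D_*=\bar D$ and use (D.5).

Now divide by $(1-\theta)x^2$ and use the identities
$$\frac{\bar m-\theta/2}{1-\theta}=\frac\chi2+\frac32(1-\chi)X+\eta(1-X),\qquad\frac Xx=\frac37(1-\chi)(1-X),$$
together with $2\theta(1-u)\eta=\chi u(\theta+\frac12)$. Discarding the nonnegative terms proportional to $\eta\hat G$ and $\eta u^2$ that come from (D.5), we are left with
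$$\chi^2-\tfrac32\chi X+m_1\big(\hat G+\tfrac u2\big)\ge(1-X)T,\tag{D.6}$$
$$T=\theta\eta-\tfrac12(1-\theta)\eta u+\tfrac37(1-\chi)\big[3\chi u-(\tfrac34+2\chi+\chi\theta)u^2\big].$$
Using $u\le U\le4u/3$,
$$T\le\Big[\frac{1+2\theta}3+\frac97(1-\chi)\Big]\chi u-\Big[\frac9{28}(1+\chi)+\frac{1-2\chi}8\Big]u^2\le\frac{23}{14}\chi u-\frac{16}{49}u^2.$$
Hence $\chi^2+\chi u/2-T\ge\Delta^2$, where $\Delta=\chi-4u/7$.

Put $s=X/(1-X)$, $\nu=7/(24(1-\chi))$ and $e=\chi(\frac32-\chi)$. Then $\hat G=\frac43\nu s/(1+\nu s)$, and (D.6) follows from
$$\nu\Big(\frac{4\mu}3+\frac{u\mu}2-e\Big)s^2+\Big(\frac{4\nu\chi}3+\frac{u\mu}2-e+\nu\Delta^2\Big)s+\Delta^2\ge0.$$
For $0\le\chi\le\frac12$ we have $e\le2\chi\mu$. So the leading coefficient is at least $\nu\mu(\frac43-2\chi)\ge(7\mu/16)^2$. The middle coefficient is at least
$$\frac{u\mu}2-\chi\Big(\frac{10}9-\frac{25\chi}{18}\Big)\ge\frac{u\mu}2-\frac78\mu\chi=-\frac78\mu\Delta.$$
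The polynomial is therefore at least $(7\mu s/16-\Delta)^2\ge0$. ∎

## E Existence of the near-extremal mode

By Lemma 3, $\sigma_0<\kappa_+$ and $\sigma_0<\kappa_-/2$.

Suppose first that $\sigma_0\le\kappa_c$. By (B.3), $D_*(\rho_c)>0$, so $K\to\infty$ at $\rho_c$. If $\psi_+(\sigma_0)$ had no zero, Lemma 5 and (D.2) would give $\delta>0$ and $\delta'\ge j\delta^2/D$ near $\rho_c$. This is impossible, because $\int d\rho/D$ diverges there. Lemma 1(a) now proves Proposition 3.

From here on, $\sigma_0>\kappa_c$. We verify the hypotheses of Lemma 1(b) with
$$(\sigma,Y)=(1+0.4u)(\sigma_0,Y_0)\quad\text{if }\theta<1,\qquad(\sigma,Y)=(\sigma_0,Y_0)\quad\text{if }\theta\ge1.$$
By (B.1), $\sigma<\kappa_-/2$. Note that $\theta\ge1$ forces $N\ge5$.

### E.1 Bounds on the parameters

Let $p^2=\rho_s/\rho_c$. In $F_s=\int k\,dz$, use $1-\rho_1/\rho\le1-\rho_1/\rho_c$ and $j\le1/2$. This gives
$$\frac{\gamma^2}{4\kappa_c^2}\le\frac{4\theta}{1+4\theta-p^2}\,\frac{2+p}{3p(1+p)^2}.$$
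Since $\gamma>4\theta u>2\max(\theta,1)\kappa_c$, it follows that $(5-p^2)p(1+p)^2/(2+p)<4/3$. The left side increases with $p$ and exceeds $1.34$ at $p^2=1/8$. So $\rho_c>8\rho_s$ and $k_c>(7/8)^2$.

Next, $\theta/2>\sigma_0>k_c\sqrt\lambda$, and $\lambda\ge\frac8{15}(1-\theta)$ by (B.3). These inequalities give $\theta>0.65$. Then $k_c>0.844$, and repeating the argument gives $\theta>0.68$. In the other direction, $2u>\kappa_c\ge k_c\kappa_-/4>k_c\theta u$. In summary,
$$0.68<\theta<2.4,\qquad k_c>0.844,\qquad a<\rho_c/5.$$
Also $v>3\theta-\frac14>1.7$. So $\tau<0.53$ and $\sigma\le0.55(1+\tau)\kappa_+<\kappa_+$.

Finally we show that $\sigma<2\kappa_c$. Otherwise $\sigma\ge2\kappa_c\ge k_c\kappa_-/2$, and (B.1) gives $\theta<1/k_c$ and $k_c(1+0.55u)<1+0.4u$. Thus $1-k_c>0.13u$. On the other hand $1/r_c\le\sigma/(2k_c)$, so
$$1-k_c\le\frac{\rho_1+\rho_s}{r_c^4}\le(2+4\theta)(1-u)\Big(\frac{\sigma}{2k_c}\Big)^4\le\frac{0.103\,u}{k_c^4}.$$
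This gives first $k_c>0.949$ and then $1-k_c<0.128u$, a contradiction.

### E.2 A zero of $\psi_c$

In this subsection set $r_c=1$ and $s=1-r$. Let $\sigma'=\alpha\kappa_c$ with $1<\alpha<2$. The function $\phi=e^{-\sigma'r_*}\psi_c$ solves the equation of Lemma 2 with $P=r^2f$ and
$$A=2\sigma'r^2+2r(f-k)-rfh,\qquad B=r^2W+\sigma'rh,\qquad h=\frac{(N-1)\rho-na}{\rho+a}.$$
Here $A(0)=2(\alpha-1)\kappa_c<P'(0)$. The bounds $k\le\kappa_c$, $f\le2\kappa_cs$ and $h\le N-1$ give $A\ge A(0)-2N\kappa_cs$.

Both $r^2W$ and $h$ increase with $r$, and $h>0$ at $r=1$. So $B\le B(0)$. Since $a<1/5$ and $\kappa_c<1$,
$$B(0)\ge\frac{1.6N+4+\sigma'(0.8N-1.2)}{1.2}\ge\frac23(2+\alpha)\Big(N+\frac12\Big)\kappa_c\ge2N\kappa_c.$$
Lemma 2 therefore gives a zero of $\psi_c$ with
$$s\le s_1(\alpha):=\frac{3(\alpha-1)}{(2+\alpha)(N+\frac12)}.$$

The function $s_1$ increases. Fix $\alpha=\sigma/\kappa_c$ and $r_0=1-s_1(\alpha)$. Then $\rho_0>\rho_c/4>a\ge\rho_s$, so $W>0$ on $[r_0,r_c)$. All the conditions in case (b) of Lemma 1 now hold.

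We also need the size of $F(\rho_0)\le k_c(r_0^{-2}-1)$. Use $(1-s)^{-2}-1\le2s/(1-3s/2)$. The resulting bound on $NF(\rho_0)$ is monotone in $N$, so it suffices to evaluate it at $N=4$ and $N=\infty$:
$$NF(\rho_0)\le\frac{\sigma^2}{k_c}\,\frac{\alpha-1}{\alpha^2}\max\Big(\frac{16}9,\frac6{2+\alpha}\Big)\le\frac{4\sigma^2}{9k_c}<0.53\,\sigma^2.\tag{E.1}$$
This inequality does not depend on the units.

### E.3 A zero of $\psi_+$

Return to $r_+=1$, and suppose that $\psi_+>0$ on $(r_+,r_0)$. Then $\delta\ge0$ there. For $\theta<1$ this holds because $K[Y_0]\ge\chi=Y_0'/2$ implies
$$K[Y]-m[Y]\ge\frac{0.8u\,Y_0}{\rho+a}.\tag{E.2}$$
Put $Z=\delta/y$, $y_s=4\theta\rho_1$ and $L=4(1+\theta)\rho_1$. By (D.1), $\rho+a\le y+L$. For $\rho\ge\rho_s$ we have $Y\ge Y_0\ge\vartheta y$, where $\vartheta=1$ if $\theta\ge1$ and $\vartheta=0.79$ if $\theta<1$.

**Outside the photon sphere.** By (2.1),
$$\frac{jy}D=-(\log F)'+\frac{jy\rho_s}{\rho D}.$$
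Insert this in (D.2), using $Y\ge\theta_0y$ and (D.1) in the second term. For $\rho\ge\rho_s$ we obtain
$$Z'\ge-(2\vartheta Z+Z^2)(\log F)'+\frac Zy\Big[\frac{y-L}{y+L}+\frac{\theta_0\rho_s}{\theta\rho}\Big].$$
The bracket is clearly positive for $y\ge L$. For $y_s\le y\le L$ it is at least
$$\frac{\theta_0(1+4\theta)}{\theta(5+4\theta)}-\frac1{1+2\theta}>0.$$
So $F^{2\vartheta}Z/(Z+2\vartheta)$ is nondecreasing. With $Z_s=Z(\rho_s)$ and $\Pi=F_s/F(\rho_0)$, this gives
$$Z_s\,(\Pi^{2\vartheta}-1)\le2\vartheta.\tag{E.3}$$

We have two lower bounds on $F_s$:
$$NF_s>4\theta(1+4\theta)u^2(1+1.1u),\qquad NF_s\ge2\int_{1/3}^{4\theta}\frac{s(4\theta-s)}{(1+s)^{7/2}}\,ds\ge1.48\theta-0.56.\tag{E.4}$$
The first follows from (3.1), (B.1) and $\gamma\ge\kappa_-$. For the second, substitute $\rho=\rho_1(1+s)$ in $NF_s=2\int_1^{\rho_s}|k|\rho^{-j-1}d\rho$. The resulting lower bound is convex in $\theta$, with value $0.928\ldots$ and slope $1.485\ldots$ at $\theta=1$.

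It remains to bound $Z_s$ from below and contradict (E.3).

**The case $\theta<1$.** Here $2jY/D\ge2K[Y_0]/Y_0\ge Y_0'/Y_0$. So (D.2) and (E.2) give
$$\Big(\frac\delta{Y_0}\Big)'\ge\frac{2\,(0.4u+\delta/Y_0)}{y+L}.$$
Integrating up to $\rho_s$,
$$Z_s\ge0.4u\,\vartheta\Big[\Big(\frac{4+8\theta}{13/3+4\theta}\Big)^2-1\Big]\ge0.316\,u\vartheta.$$
Thus (E.3) requires $0.316\,u\,(\Pi^{1.58}-1)\le2$. By (E.1) and (E.4), $\Pi\ge9.8$ for $u\ge0.19$, and $\Pi\ge0.37/u^2$ for $u\le0.19$. In both ranges the resulting bound on the left side is smallest at $u=0.19$, where it exceeds $2.1$. This is a contradiction.

**The case $\theta\ge1$.** Here $2jY/D\ge1/(\theta y)$. For $0\le y\le y_s$,
$$\frac{y+2\rho_1}{y+(2+4\theta)\rho_1}\Big(\frac{y_s+L}{y+L}\Big)^2\ge\frac12.$$
Indeed, after clearing denominators the difference is concave in $y$, and it is nonnegative at both ends because $\theta<2.4$. Integrating (D.2) with (D.3), and using $u/y_s\le1/12$, we find
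$$Z_s\ge\frac{\epsilon}{4\theta}\int_{1/12}^1s^{-1/\theta}ds\ge\frac{\epsilon}{4\theta}\,12^{-(1-1/\theta)/2}\log12\ge\frac{0.6\,\epsilon}{\theta^2}.$$
With $\hat\Pi=\Pi/\theta$, (E.3) therefore requires
$$\epsilon\,(\hat\Pi^2-1)\le10/3.\tag{E.5}$$

If $\theta\le1.2$, then $\epsilon\ge1/25$, and (E.1) and (E.4) give $\hat\Pi\ge9.4$. This contradicts (E.5).

Now let $\theta\ge1.2$. Since $1-\Theta=\epsilon/(1-U/N)$, equation (B.3) gives $\epsilon\ge\lambda-u^2$. Also $\lambda r_c^2\ge1-2M/\rho_c\ge0.957$ and $r_c^{-2}\ge\kappa_-^2/16$. With (B.1) these give
$$\epsilon\ge(0.37+1.5u)u^2.$$
By (E.1) and (E.4), $\hat\Pi\ge13$ for $u\ge0.19$, and $\hat\Pi\ge0.47/u^2$ for $u\le0.19$. In both ranges the resulting bound on the left side of (E.5) is smallest at $u=0.19$, where it exceeds $3.9$. This is again a contradiction.

So $\psi_+$ has a zero in $(r_+,r_0)$. Lemma 1(b) gives a real QNM $\sigma'\le\sigma<\kappa_-/2$, which completes the proof of Proposition 3. ∎
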